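\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\title[No differentiable Peano function on a compact perfect set]{No compact perfect subset of the line has a differentiable Peano function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact perfect set $P\subset\R$ cannot be mapped onto $P^2$ by a differentiable function, which answers a question of Ciesielski and Jasinski. We also find all the pairs of pointwise H\"older exponents that the coordinates of a surjection $P\to P^2$ can have, and we build an unbounded perfect set which is mapped onto its square with vanishing derivative, but by no locally Lipschitz function. The three results rest on sequences of markers such that each point lies in only finitely many of them.
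\end{abstract}

\maketitle

\section{Introduction}

A \textit{Peano function} for a set $P\subset\R$ is a continuous surjection $f=(f_1,f_2)\colon P\to P^2$. When $P$ is perfect (non-empty, closed and without isolated points), we call $f$ \textit{differentiable} if the difference quotients of $f_1$ and $f_2$, computed inside $P$, have finite limits at every point of $P$. Our main purpose is to answer a question of Ciesielski and Jasinski \cite[Problem~1]{CJ14}, restated in the survey \cite[Problem~6.3]{CS}:

\begin{question}\label{q.peano}
Does some compact perfect set $P\subset\R$ have a differentiable Peano function?
\end{question}

A differentiable function cannot raise Hausdorff dimension, so such a set would have dimension zero. Criteria which compare dimensions (see \cite{BK} for recent ones) say nothing more, and small sets do behave in unexpected ways. In 2014 Ciesielski and Jasinski \cite{CJ14} found a $C^\infty$ function $\R\to\R^2$ which maps an unbounded perfect set onto its square. They also proved that no $C^1$ function $\R\to\R^2$ does this for a compact perfect set. To our knowledge this has remained the best result on Question~\ref{q.peano}.

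Later work showed how much freedom is gained when the derivative is not required to extend continuously. The same authors constructed a homeomorphism of a Cantor set onto itself whose derivative is identically zero \cite{CJ16}. Boro\'nski, Kupka and Oprocha realized in this way all odometers \cite{BKO1}, and then all minimal Cantor systems \cite{BKO2}, including those of infinite entropy. Finally Gangloff and Oprocha \cite{GO} proved that a Cantor system embeds in $\R$ with vanishing derivative exactly when its finite orbits are attracting. Thus a single differentiable map of a Cantor set obeys almost no constraint, and one could expect a positive answer to Question~\ref{q.peano}. The answer is nevertheless negative.

\begin{theorem}\label{theorem.main}
No compact perfect set $P\subset\R$ has a differentiable Peano function.
\end{theorem}

The proof uses neither the order of the line nor the existence of the derivative, and it gives a more general statement. Pointwise H\"older conditions are recalled in Section~\ref{section.markers}. Exponents larger than $1$ are allowed, and no uniformity of the constants is assumed.

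\begin{theorem}\label{theorem.general}
Let $X$ be a compact metric space with at least two points, let $Q\subset X$ be closed, and let $f=(f_1,\dots,f_m)\colon Q\to X^m$ be a continuous surjection, where $m\ge2$. Let $\alpha_1,\dots,\alpha_m>0$ satisfy $\alpha_1+\dots+\alpha_m>1$. If each $f_i$ is $\alpha_i$-H\"older at all but countably many points of $Q$, then $X$ has infinite Hausdorff dimension.
\end{theorem}

In particular, if one coordinate of a Peano function on a compact perfect set is differentiable, then the other one is not H\"older of any order. The next result shows that it can have every weaker modulus of continuity, even if the first coordinate is \textit{flat}, meaning that $|f_1(x)-f_1(y)|=o(|x-y|^\alpha)$ as $y\to x$, for every $x$ and every $\alpha>0$.

\begin{theorem}\label{theorem.flat}
Let $\omega\colon(0,1]\to(0,\infty)$ be non-decreasing, with $\omega(r)/r^\alpha\to\infty$ as $r\to0$ for every $\alpha>0$. There exist a Cantor set $P\subset[0,1]$, a homeomorphism $f=(f_1,f_2)\colon P\to P^2$ and a constant $C$ such that $f_1$ is flat and $|f_2(x)-f_2(y)|\le C\omega(|x-y|)$ for all distinct $x,y\in P$.
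\end{theorem}

Together these theorems determine the possible exponents. Here \textit{pointwise $0$-H\"older} means continuous.

\begin{cor}\label{cor.exponents}
Let $\alpha_1,\alpha_2\ge0$. Some compact perfect subset of $\R$ has a Peano function with $f_1$ pointwise $\alpha_1$-H\"older and $f_2$ pointwise $\alpha_2$-H\"older if and only if $\alpha_1+\alpha_2\le1$ or $\alpha_1\alpha_2=0$.
\end{cor}

A second question raised in \cite{CJ14} concerns unbounded sets. Suppose that a perfect set $P$ has a Peano function which is $C^\infty$ on $P$, in the sense that all its successive derivatives inside $P$ exist. Must some $C^\infty$ function $\R\to\R^2$ map $P$ onto $P^2$? We show that even a $C^1$ function need not exist.

\begin{theorem}\label{theorem.extension}
There is a perfect set $P\subset\R$ which has a Peano function with derivative zero at every point, and such that no locally Lipschitz function $F\colon P\to\R^2$ satisfies $F(P)\supset P^2$.
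\end{theorem}

This is optimal: by Jarn\'{\i}k's theorem (see \cite{CS}), a differentiable function on a perfect set always has a differentiable extension to $\R$.

Our starting point is the mechanism of \cite{GO}, which has its roots in \cite{CJ16,BKO1,BKO2}. At each scale one selects a set of \textit{markers} which cuts the orbits into finite pieces, and one forces lengths to shrink along these pieces. All the expansion is then located at the markers. It is invisible to the derivative, because a given point lies in a marker at one scale at most. Theorems~\ref{theorem.flat} and~\ref{theorem.extension} are direct applications of this idea. For Theorem~\ref{theorem.general} we reverse it: pointwise regularity always provides a sequence of markers, and we prove that they are too small to cut the \textit{trees} of orbits generated by $f_1,\dots,f_m$.

This last step needs an additional ingredient, a measure for which the coordinates of $f$ are independent copies of the point itself, up to a small error. The equation defining it is a recursive distributional equation in the sense of \cite{AB}, and is related to the idempotent measures for non-associative operations discussed in \cite{Moore}. The estimate in Lemma~\ref{lemma.core} is borrowed from percolation theory \cite{CCD}. The proofs below do not depend on the results of these papers, nor on those of \cite{GO}.

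The text is arranged in the following way. Section~\ref{section.markers} introduces marker sequences and ternary codes. In Section~\ref{section.branching} we study the trees of orbits which avoid a marker. Theorems~\ref{theorem.main}, \ref{theorem.general} and~\ref{theorem.flat} and Corollary~\ref{cor.exponents} are proved in Section~\ref{section.peano}, and Theorem~\ref{theorem.extension} in Section~\ref{section.extension}.

\section{Marker sequences and ternary codes}\label{section.markers}

\subsection{From pointwise regularity to markers}

Let $g$ be a map between metric spaces and let $\alpha>0$. We say that $g$ is \textbf{$\alpha$-H\"older} if there is $L$ such that $d(g(x),g(y))\le L\,d(x,y)^\alpha$ for all $x,y$. It is \textbf{$\alpha$-H\"older at $x$} if this inequality holds for some $L$ and all $y$ in a neighborhood of $x$. It is \textbf{pointwise $\alpha$-H\"older} if it is $\alpha$-H\"older at every point. A differentiable function is pointwise $1$-H\"older. On a bounded space, each of these properties persists when $\alpha$ is decreased.

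\begin{definition}
A \textbf{branching system} of degree $m\ge2$ is a triple $(X,Q,f)$, where $(X,d)$ is a compact metric space with at least two points, $Q\subset X$ is closed, and $f=(f_1,\dots,f_m)\colon Q\to X^m$ is a continuous surjection. The points $f_1(x),\dots,f_m(x)$ are the \textbf{children} of $x\in Q$.
\end{definition}

\begin{definition}
Let $\alpha=(\alpha_1,\dots,\alpha_m)$ have positive entries. An \textbf{$\alpha$-marker sequence} for $(X,Q,f)$ is a sequence $(M_n)_{n\ge1}$ of relatively open subsets of $Q$ such that:
\begin{enumerate}
\item[(M1)] each point of $Q$ lies in finitely many of the sets $M_n$;
\item[(M2)] for all $n$ and $i$, the restriction of $f_i$ to $Q\setminus M_n$ is $\alpha_i$-H\"older, with a constant which may depend on $n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma.markers}
Let $(X,Q,f)$ be a branching system such that each $f_i$ is $\alpha_i$-H\"older at every point outside a countable set $D\subset Q$. Then it has an $\alpha$-marker sequence.
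\end{lemma}

\begin{proof}
Let $Q_n$ be the set of those $x\in Q$ such that $d(f_i(x),f_i(y))\le n\,d(x,y)^{\alpha_i}$ for all $y\in Q$ and all $i$. These sets are closed and increasing. Since $X$ is bounded, they cover $Q\setminus D$. Write $D$ as an increasing union of finite sets $D_n$, and put $M_n=Q\setminus(Q_n\cup D_n)$. Condition (M1) is clear. The map $f_i$ is $\alpha_i$-H\"older on $Q_n$, and the finitely many points of $D_n\setminus Q_n$ are at positive distance from $Q_n$. This gives (M2).
\end{proof}

\subsection{From sequences of digits to the line}

\begin{notation}
We write $\Sigma=\{0,1\}^{\{1,2,\dots\}}$, and $\pi(v)=\sum_{p\ge1}2v_p3^{-p}$ for $v\in\Sigma$. If $v$ and $v'$ first differ at position $p$, then
\begin{equation}\label{eq.ternary}
3^{-p}\le|\pi(v)-\pi(v')|\le3^{1-p}.
\end{equation}
\end{notation}

\begin{lemma}\label{lemma.param}
For every Cantor set $\Gamma\subset\Sigma$ there is a homeomorphism $g\colon\Sigma\to\pi(\Gamma)$ such that $|g(v)-g(v')|\le3^{1-J}$ whenever $v$ and $v'$ first differ at position $J$.
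\end{lemma}

\begin{proof}
Say that a finite word \textit{splits} if both of its one-digit extensions are prefixes of elements of $\Gamma$. Each element of $\Gamma$ has infinitely many splitting prefixes. Associate to it the sequence of the digits which follow these prefixes. This defines a continuous bijection $\Gamma\to\Sigma$. Let $g$ be its inverse followed by $\pi$. The $J$th splitting prefix has length at least $J-1$, so the bound follows from \eqref{eq.ternary}.
\end{proof}

\section{Branching systems}\label{section.branching}

The goal of this section is the following statement.

\begin{proposition}\label{prop.branching}
If a branching system $(X,Q,f)$ has an $\alpha$-marker sequence with $\alpha_1+\dots+\alpha_m>1$, then $X$ has infinite Hausdorff dimension.
\end{proposition}

In Section~\ref{section.iteration} we replace the system by an iterate, so that every point can afford to lose one child. In Section~\ref{section.measure} we construct a measure for which the children are independent and some marker is small. In Section~\ref{section.core} we delete this marker and show that a set of positive measure, the core, survives. Its dimension is estimated in Section~\ref{section.mass}.

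\subsection{Iteration}\label{section.iteration}

\begin{lemma}\label{lemma.iteration}
It is enough to prove Proposition~\ref{prop.branching} under the additional assumptions
\begin{equation}\label{eq.robust}
\alpha_j<1\quad\text{and}\quad\sum_{i\ne j}\alpha_i>1\qquad\text{for every }j\le m.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{(1) Lowering the exponents:} Take $0<\eta<\min(1/2,\alpha_1,\dots,\alpha_m)$ and replace each $\alpha_i$ by $\min(\alpha_i,1-\eta)$. Condition (M2) is preserved. The sum is still larger than $1$: if some exponent has changed, then it is now $1-\eta$, while the others exceed $\eta$.

\textbf{(2) Passing to descendants:} Put $Q^{(1)}=Q$, $f^{(1)}=f$, $M_n^{(1)}=M_n$, and recursively
\begin{align*}
Q^{(b+1)}&=\{x\in Q: f_i(x)\in Q^{(b)}\text{ for all }i\},\\
f^{(b+1)}(x)&=\big(f^{(b)}(f_1(x)),\dots,f^{(b)}(f_m(x))\big),\\
M_n^{(b+1)}&=Q^{(b+1)}\cap\Big(M_n\cup\bigcup_{i\le m}f_i^{-1}\big(M_n^{(b)}\big)\Big).
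\end{align*}
By induction $(X,Q^{(b)},f^{(b)})$ is a branching system of degree $m^b$, and $(M_n^{(b)})_{n\ge1}$ is a marker sequence for it, whose exponents are the $m^b$ products $\alpha_{i_1}\cdots\alpha_{i_b}$. Each product is smaller than $1$ and their sum is $(\alpha_1+\dots+\alpha_m)^b$. When this number exceeds $2$, the new system satisfies \eqref{eq.robust}.
\end{proof}

\subsection{A measure with independent children}\label{section.measure}

We use the Kakutani--Fan--Glicksberg theorem \cite{Fan,Glicksberg}. It states that if $\M$ is a non-empty compact convex subset of a Hausdorff locally convex space, and $\Phi$ is a set-valued map from $\M$ to itself with closed graph and non-empty convex values, then $\mu\in\Phi(\mu)$ for some $\mu\in\M$.

\begin{lemma}\label{lemma.measure}
Let $(X,Q,f)$ be a branching system with an $\alpha$-marker sequence, and let $0<\eps<1/3$. There exist a Borel probability measure $\lambda$ on $X$ and a compact set $G\subset Q$ such that:
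\begin{enumerate}
\item[(L1)] $\lambda(\{x\})<\eps$ for every $x\in X$;
\item[(L2)] $\lambda(G)>1-3\eps$, and each $f_i$ is $\alpha_i$-H\"older on $G$;
\item[(L3)] for every $I\subset\{1,\dots,m\}$ and all Borel sets $A_i\subset X$, $i\in I$,
\[
\lambda\big(\{x\in G: f_i(x)\in A_i\text{ for all }i\in I\}\big)\le\prod_{i\in I}\lambda(A_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(1) A fixed point:} For a compact metric space $Y$, let $\M(Y)$ be the set of its Borel probability measures, with the weak-$*$ topology. Fix a two-point set $F\subset X$, and let $\nu$ give mass $1/2$ to each of its points. For $\mu\in\M(Q)$ put
\[
\lambda_\mu=(1-\eps)\mu+\eps\nu,\qquad
\Phi(\mu)=\big\{\mu'\in\M(Q): f_*\mu'=\lambda_\mu^{\otimes m}\big\}.
\]
The map $f_*\colon\M(Q)\to\M(X^m)$ is continuous and affine. Its image is compact and convex, and contains all Dirac measures because $f$ is onto. Hence $f_*$ is onto, and $\Phi$ has non-empty convex values. Since $\mu\mapsto\lambda_\mu^{\otimes m}$ is continuous, the graph of $\Phi$ is closed. We therefore obtain $\mu\in\M(Q)$ such that $\lambda=\lambda_\mu$ satisfies
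\begin{equation}\label{eq.fixed}
f_*\mu=\lambda^{\otimes m}.
\end{equation}

\textbf{(2) Atoms are small:} Let $u=\sup_{x\in X}\lambda(\{x\})$. For $x\in Q$, equation \eqref{eq.fixed} gives $\mu(\{x\})\le\lambda^{\otimes m}(\{f(x)\})\le u^2$. Thus $u\le(1-\eps)u^2+\eps/2$. The convex function $t\mapsto(1-\eps)t^2+\eps/2-t$ is negative at $t=\eps$ and at $t=1$, hence on $[\eps,1]$. So $u<\eps$, which is (L1).

\textbf{(3) Deleting a marker:} The measure $\lambda$ is carried by $Q\cup F$, and $\lambda(F)<2\eps$. By (M1) the sets $\bigcup_{k\ge n}M_k$ decrease to the empty set, so $\lambda(M_n)<\eps$ for some $n$. By inner regularity there is a compact set $G\subset Q\setminus(F\cup M_n)$ with $\lambda(G)>1-3\eps$. Together with (M2) this gives (L2). Since $G\cap F=\emptyset$, we have $\lambda(A)\le\mu(A)$ for every Borel set $A\subset G$. Hence (L3) follows from \eqref{eq.fixed}.
\end{proof}

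\begin{remark}
Let us explain the role of $\nu$. The simpler equation $f_*\mu=\mu^{\otimes m}$ also has a solution, but this solution may be the Dirac measure at a point with $f(x)=(x,\dots,x)$, from which nothing can be learned. The term $\eps\nu$ excludes it, at the price of an error as small as the one caused by the marker. The order of the choices also matters: the marker is selected after the measure.
\end{remark}

\subsection{The core}\label{section.core}

\begin{notation}
Until the end of Section~\ref{section.branching} we fix a branching system with an $\alpha$-marker sequence satisfying \eqref{eq.robust}. Note that \eqref{eq.robust} forces $m\ge3$. We take $\lambda$ and $G$ from Lemma~\ref{lemma.measure} with $\eps=1/(6m^2)$, and we let $L$ be a common H\"older constant of the maps $f_i$ on $G$.
\end{notation}

\begin{lemma}\label{lemma.core}
There is a compact set $E\subset G$ with $\lambda(E)>0$ such that, for every $x\in E$, there is at most one index $i$ with $f_i(x)\notin E$.
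\end{lemma}

\begin{proof}
Put $E_0=X$ and
\[
E_{k+1}=\bigcup_{j\le m}\{x\in G: f_i(x)\in E_k\text{ for all }i\ne j\}.
\]
By induction these sets are compact and decreasing. A point of $G\setminus E_{k+1}$ has two indices $i<j$ with $f_i(x),f_j(x)\notin E_k$. By (L2) and (L3), the numbers $e_k=\lambda(X\setminus E_k)$ therefore satisfy
\[
e_{k+1}\le3\eps+\binom m2e_k^2.
\]
We have $e_0=0$, and $e_k\le6\eps$ implies $e_{k+1}\le3\eps+18m^2\eps^2=6\eps$. Hence $E=\bigcap_kE_k$ has measure at least $1-6\eps>0$. If $f_i(x),f_j(x)\notin E$ for some $x\in G$ and $i\ne j$, then these two points lie outside the same $E_k$, so $x\notin E_{k+1}$.
\end{proof}

We call $E$ the \textbf{core}.

\begin{remark}
This is where one map and several independent maps behave differently. In \cite{GO} the markers form an acyclic cut of the part of the system which is not attracted by a short finite orbit, so no orbit stays in this part and avoids them forever. Here every point of the core is the root of an infinite $(m-1)$-ary tree of descendants, none of which lies in the deleted marker.
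\end{remark}

\subsection{Small subsets of the core}\label{section.mass}

\begin{notation}
For $r>0$, let $h(r)$ be the supremum of $\lambda(A)$ over the closed sets $A\subset E$ with $\diam A\le r$.
\end{notation}

\begin{lemma}\label{lemma.decay}
There exist $\theta>1$ and $\kappa,s_0>0$ such that $h(e^{-s})\le\exp(-\kappa s^\theta)$ for all $s\ge s_0$.
\end{lemma}

\begin{proof}
\textbf{(1) A recursive inequality:} Let $A\subset E$ be closed, with $\diam A\le r$. The set $A_i=f_i(A)\cap E$ is closed and has diameter at most $Lr^{\alpha_i}$. By Lemma~\ref{lemma.core},
\[
A\subset\bigcup_{j\le m}\{x\in G: f_i(x)\in A_i\text{ for all }i\ne j\}.
\]
Thus (L3) gives $h(r)\le m\max_j\prod_{i\ne j}h(Lr^{\alpha_i})$. Put $H(s)=m\,h(e^{-s})$. This function is non-increasing, and since $m^{3-m}\le1$ it satisfies
\begin{equation}\label{eq.recursion}
H(s)\le\max_{j\le m}\prod_{i\ne j}H(\alpha_is-\log L).
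\end{equation}

\textbf{(2) Choice of the constants:} By \eqref{eq.robust} we can pick $\beta_i\in(0,\alpha_i)$ and $\theta>1$ such that $\sum_{i\ne j}\beta_i^\theta\ge1$ for every $j$. Let $\beta_-$ and $\beta_+$ be the smallest and the largest of the $\beta_i$, so that $\beta_+<1$. By (L1) the compact space $X$ is covered by open sets of measure less than $\eps$. Hence $h(r)\le\eps$ when $r$ is smaller than a Lebesgue number of this cover. Since $m\eps<e^{-1}$, there is $s_0>0$ such that
\[
H(s)\le e^{-1}\quad\text{and}\quad\alpha_is-\log L\ge\beta_is\qquad\text{for all }s\ge s_0\text{ and all }i.
\]
Set $\kappa=(\beta_-/s_0)^\theta$.

\textbf{(3) Induction on the scale:} We show that $H(s)\le\exp(-\kappa s^\theta)$ for $s\ge s_0$. This holds on $[s_0,s_0/\beta_-]$, where $\kappa s^\theta\le1$. Suppose that it holds on $[s_0,S]$ for some $S\ge s_0/\beta_-$, and let $S<s\le S/\beta_+$. Then every $\beta_is$ lies in $[s_0,S]$, and \eqref{eq.recursion} yields
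\[
H(s)\le\max_j\prod_{i\ne j}H(\beta_is)\le\max_j\exp\Big(-\kappa s^\theta\sum_{i\ne j}\beta_i^\theta\Big)\le\exp(-\kappa s^\theta).
\]
The bound thus extends to $[s_0,S/\beta_+]$, and by repetition to $[s_0,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.branching}]
By Lemma~\ref{lemma.iteration} we may assume \eqref{eq.robust}. Fix $t>0$. Since $\theta>1$, Lemma~\ref{lemma.decay} shows that $\lambda(A)\le(\diam A)^t$ for all closed sets $A\subset E$ of sufficiently small diameter. For every countable cover $(U_k)$ of $E$ by sufficiently small sets we then have
\[
\sum_k(\diam U_k)^t\ge\sum_k\lambda(E\cap\overline{U_k})\ge\lambda(E)>0.
\]
So $E$ has positive $t$-dimensional Hausdorff measure for every $t>0$.
\end{proof}

\section{On the Peano problem: proofs of Theorems~\ref{theorem.main}, \ref{theorem.general} and~\ref{theorem.flat}}\label{section.peano}

\subsection{The obstruction}

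\begin{proof}[Proof of Theorems~\ref{theorem.general} and~\ref{theorem.main}]
Under the assumptions of Theorem~\ref{theorem.general}, the triple $(X,Q,f)$ is a branching system. It has an $\alpha$-marker sequence by Lemma~\ref{lemma.markers}, and Proposition~\ref{prop.branching} applies. A differentiable Peano function for a compact perfect set $P\subset\R$ would satisfy these assumptions with $X=Q=P$, $m=2$ and $\alpha_1=\alpha_2=1$. This is impossible, because $P$ has Hausdorff dimension at most $1$.
\end{proof}

\begin{remark}
Infinite-dimensional examples do exist. Give $\Sigma$ the metric equal to $1/p$ on pairs of sequences which first differ at position $p$. Separating the odd digits from the even ones is then a homeomorphism $\Sigma\to\Sigma^2$ with $2$-Lipschitz coordinates.
\end{remark}

\subsection{A Peano function with a flat coordinate}

We now prove Theorem~\ref{theorem.flat}. The system $(Y,T)$ below is an aperiodic Cantor system, so the main theorem of \cite{GO} already yields a Peano function with $f_1'\equiv0$. Flatness and the modulus of $f_2$ require control of the scale at which each digit is read, and for this reason we construct the embedding explicitly.

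\subsubsection{The system and its markers}

Let $\Z_2$ be the group of $2$-adic integers $z=\sum_{n\ge0}z_n2^n$, where $z_n\in\{0,1\}$. Let $Y$ be the Cantor set of all pairs $x=(z,y)$, where $z\in\Z_2$ and $y=(y_0,y_1,\dots)$ is a sequence of elements $y_i=(y_{i,j})_{j\ge1}$ of $\Sigma$. Put
\[
T(z,y)=(z+1,(y_1,y_2,\dots)).
\]
The map $x\mapsto(T(x),y_0)$ is a homeomorphism from $Y$ onto $Y\times\Sigma$.

As in the treatment of odometers in \cite{CJ16,BKO1}, the markers are the sets
\[
M_n=\{z\in\Z_2: z\equiv2^{n-1}\bmod2^n\},\qquad n\ge1.
\]
They are pairwise disjoint. Let $\tau_n(z)\in\{0,\dots,2^n-1\}$ be the unique number such that $z+\tau_n(z)\in M_n$. It depends only on $z_0,\dots,z_{n-1}$, and
\begin{equation}\label{eq.tau}
\tau_n(z+1)=\tau_n(z)-1\qquad\text{if }z\notin M_n.
\end{equation}
Moreover $\tau_n(z)\to\infty$ for each $z$, because the points $z,\dots,z+k$ meet at most $k+1$ markers.

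\subsubsection{Scales}

For $n\ge1$ put $a_n=(n+1)^{2^n-1}$ and $\Lambda_n=2^{n+1}a_n^2$. Let $s_1=2$. Given $s_n$, use the assumption on $\omega$ to choose an integer $b_n\ge s_n$ such that
\begin{equation}\label{eq.bn}
\omega(3^{-s})\ge3^{-s/\Lambda_{n+1}}\qquad\text{for all }s\ge b_n,
\end{equation}
and put $s_{n+1}=a_n(s_n+2^nb_n)+1$. Then $b_n\to\infty$, and
\begin{equation}\label{eq.sn}
b_{n-1}\le s_n\le2^na_{n-1}b_{n-1}\qquad\text{for }n\ge2.
\end{equation}

\subsubsection{The embedding}

For $n\ge1$ and $0\le k\le2^nb_n$ we define a \textbf{letter} $W_{n,k}(x)\in\{0,1\}$ of \textbf{level} $n$. We set $W_{n,0}(x)=z_n$. For $k=2^n(j-1)+u+1$, with $1\le j\le b_n$ and $0\le u<2^n$, we set
\[
W_{n,k}(x)=\begin{cases}y_{\tau_n(z)-u,\,j}&\text{if }u\le\tau_n(z),\\0&\text{otherwise.}\end{cases}
\]
In words, the level $n$ records the first $b_n$ digits of those $y_i$ which come before the next visit to $M_n$, or at this visit. Each letter is a locally constant function of $x$. The digit $z_0$ and the letters determine $x$, since $\tau_n(z)$ and $b_n$ tend to infinity. By \eqref{eq.tau}, for $k\ge1$ as above and $z\notin M_n$ we have
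\begin{equation}\label{eq.letters}
W_{n,k}(T(x))=\begin{cases}W_{n,k}(x)&\text{if }u<\tau_n(z),\\0&\text{otherwise.}\end{cases}
\end{equation}

Put $D_n(z)=(n+1)^{2^n-1-\tau_n(z)}$, so that $1\le D_n(z)\le a_n$. The code $c(x)\in\Sigma$ has the digit $z_0$ at position $1$, the letter $W_{n,k}(x)$ at position $D_n(z)(s_n+k)$, and $0$ elsewhere. The letters of level $n$ occupy positions in $[s_n,s_{n+1})$, so all letters appear in the lexicographic order of the pairs $(n,k)$.

Let $x=(z,y)$ and $x'=(z',y')$ be distinct, with $z_0=z'_0$, and let $(n,k)$ be the first pair at which their letters differ. Then $z\equiv z'\bmod2^n$. Hence $\tau_l(z)=\tau_l(z')$ for $l\le n$, and the letters of these levels are written at the same positions for both points. So $c(x)$ and $c(x')$ first differ at
\begin{equation}\label{eq.p}
p=D_n(z)(s_n+k).
\end{equation}
In particular the continuous map $\psi=\pi\circ c$ is a homeomorphism from $Y$ onto a Cantor set $P\subset[0,1]$. Let $g\colon\Sigma\to P$ be given by Lemma~\ref{lemma.param}, and define
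\[
f_1(\psi(x))=\psi(T(x)),\qquad f_2(\psi(x))=g(y_0).
\]
Then $f=(f_1,f_2)$ is a homeomorphism from $P$ onto $P^2$.

\subsubsection{Regularity of the coordinates}

The two lemmas below complete the proof of Theorem~\ref{theorem.flat}.

\begin{lemma}
The function $f_1$ is flat.
\end{lemma}

\begin{proof}
Fix $x=(z,y)$, and choose $n_0$ such that $z\notin M_l$ for all $l\ge n_0$. Let $x'\ne x$ be so close to $x$ that $z_0=z_0'$, that $x$ and $x'$ have the same letters of level less than $n_0$, and that the same is true of $T(x)$ and $T(x')$. Let $(n,k)$ and $p$ be as in \eqref{eq.p}. Then $n\ge n_0$.

For $n_0\le l\le n$ we have $\tau_l(z')=\tau_l(z)>0$, so \eqref{eq.letters} applies at level $l$ to both points. Moreover $W_{l,0}(T(x))$ depends only on $z_0,\dots,z_l$. Therefore the letters of $T(x)$ and $T(x')$ agree at all pairs preceding $(n,k)$. Since $z+1\equiv z'+1\bmod2^n$, their codes agree at all positions smaller than $D_n(z+1)(s_n+k)$, and this number equals $(n+1)p$ by \eqref{eq.tau}. Using \eqref{eq.ternary} twice, we get
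\[
|\psi(T(x))-\psi(T(x'))|\le3^{1-(n+1)p}\le3\,|\psi(x)-\psi(x')|^{n+1}.
\]
As $n\to\infty$ when $x'\to x$, the lemma follows.
\end{proof}

\begin{lemma}
There is $C$ such that $|f_2(\xi)-f_2(\xi')|\le C\omega(|\xi-\xi'|)$ for all distinct $\xi,\xi'\in P$.
\end{lemma}

\begin{proof}
Write $\xi=\psi(x)$ and $\xi'=\psi(x')$, and let $p$ be the first position at which $c(x)$ and $c(x')$ differ. If $p<s_2$, then $|\xi-\xi'|\ge3^{-s_2}$, and the constant $1/\omega(3^{-s_2})$ works. Otherwise $p$ is given by \eqref{eq.p} with $n\ge2$. We may assume that $y_0\ne y_0'$. Let $J$ be the first position at which these two sequences differ.

When $J\le b_l$, the digit $y_{0,J}$ is the letter of level $l$ with index $2^l(J-1)+\tau_l(z)+1\le2^lJ$. Taking $l=n-1$ we see that $J>b_{n-1}$. Taking $l=n$ we see that $k\le2^nJ$ if $J\le b_n$, and this inequality is obvious if $J>b_n$. By \eqref{eq.sn},
\[
b_{n-1}\le p\le a_n(s_n+k)\le a_n(2^na_nJ+2^nJ)\le\Lambda_nJ.
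\]
Lemma~\ref{lemma.param}, \eqref{eq.bn} and \eqref{eq.ternary} now give
\[
|f_2(\xi)-f_2(\xi')|\le3^{1-J}\le3\cdot3^{-p/\Lambda_n}\le3\,\omega(3^{-p})\le3\,\omega(|\xi-\xi'|).\qedhere
\]
\end{proof}

\begin{remark}
The expansion at the markers cannot be avoided: no coordinate of a Peano function on a compact perfect set $P\subset\R$ is Lipschitz. Indeed, suppose that $f_1$ has Lipschitz constant $L>1$, and fix a set $B\subset P$ of $q>L$ points. Let $N(r)$ be the largest size of an $r$-separated subset $A$ of $P$. For small $r$, choosing one preimage of each point of $A\times B$ gives an $(r/L)$-separated set, because $f_2$ is uniformly continuous. So $N(r/L)\ge qN(r)$ for small $r$, which contradicts $N(r)=O(1/r)$.
\end{remark}

\subsection{The possible exponents}

\begin{proof}[Proof of Corollary~\ref{cor.exponents}]
Necessity follows from Theorem~\ref{theorem.general}. If $\alpha_1\alpha_2=0$, apply Theorem~\ref{theorem.flat} with $\omega(r)=1/\log(e/r)$, and exchange the coordinates if needed.

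It remains to realize the pairs $(\alpha,1-\alpha)$ with $0<\alpha<1$, for which the classical splitting of digits suffices. Take $P=\pi(\Sigma)$ and $A=\{p\ge1:\lfloor\alpha p\rfloor>\lfloor\alpha(p-1)\rfloor\}$. Let $f_1(\pi(v))$ be the point coded by the digits $v_p$ with $p\in A$, and $f_2(\pi(v))$ the point coded by the remaining digits. Then $f$ maps $P$ onto $P^2$. Among the first $p$ positions, more than $\alpha p-1$ belong to $A$ and at least $(1-\alpha)p$ do not. By \eqref{eq.ternary}, $f_1$ is $\alpha$-H\"older and $f_2$ is $(1-\alpha)$-H\"older.
\end{proof}

\section{On the extension problem: proof of Theorem~\ref{theorem.extension}}\label{section.extension}

The set $P$ will be a union of Cantor sets $P_m$, $m\ge0$, each of which maps onto the products of two earlier ones. We use a separate family of markers for every $m$. In $P_m$, the digits attached to the markers of the $m$th family are read late. The derivative does not detect this, but a Lipschitz constant does.

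\subsection{The markers}

\begin{notation}
The \textbf{class} of an integer $t\ge1$ is the largest $m\ge0$ such that $2^m$ divides $t$. We put $R_0=1$ and, for $t\ge1$,
\[
b_t=(t+1)R_{t-1},\qquad R_t=2^t\sum_{u=1}^t(b_u+1).
\]
In particular $R_{t+1}\ge(t+2)R_t$.
\end{notation}

Let $K$ be the set of sequences $(e_t,w_t)_{t\ge1}$, with $e_t\in\{0,1\}$ and $w_t\in\{0,1\}^{b_t}$, such that:
\begin{enumerate}
\item[(K1)] if $e_t=0$, then $w_t$ is the zero word;
\item[(K2)] each class contains at most one $t$ with $e_t=1$.
\end{enumerate}
The sets $\{e_t=1\}$ are the markers, and (K2) says that the markers of one class are pairwise disjoint. The set $K$ is closed in the product topology. It has no isolated point, since any initial segment of one of its elements can be continued either by zeros, or by using one marker of a class which has not occurred yet.

For $x\in K^{2^m}$, let $e_t(x)$ and $w_t(x)$ be the concatenations of the corresponding entries of the $2^m$ components of $x$. These are the \textbf{words of index $t$}. When $t\ge m$, their total length $2^m(b_t+1)$ is at most $R_t$.

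\subsection{The embedding}

The code $c_m(x)\in\Sigma$ of $x\in K^{2^m}$ is obtained from the zero sequence as follows:
\begin{enumerate}[(i)]
\item the words of indices $1,\dots,m$ are written one after the other, starting at position $1$;
\item for $t>m$, the word $e_t(x)$ is written immediately after position $2(t-m)R_t$;
\item for $t>m$, the word $w_t(x)$ is written immediately after $e_t(x)$, unless $m\ge1$ and $t$ has class $m$. In that case it is \textbf{postponed}, and written immediately after position $(2t+2)R_t$.
\end{enumerate}
The words in (i) use at most $R_m$ positions. Those of index $t>m$ lie in $(2R_t,(2t+3)R_t]$, and $(2t+3)R_t<2R_{t+1}$. So no two words overlap, and $c_m$ is continuous and injective. Put
\[
\psi_m(x)=2m+\pi(c_m(x)),\qquad P_m=\psi_m(K^{2^m}),\qquad P=\bigcup_{m\ge0}P_m.
\]
Each $P_m$ is a Cantor subset of $[2m,2m+1]$, so $P$ is perfect. Theorem~\ref{theorem.extension} follows from the next two lemmas.

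\subsection{A Peano function with vanishing derivative}

\begin{lemma}
The set $P$ has a Peano function with derivative zero at every point.
\end{lemma}

\begin{proof}
Assign to the pairs $(j,k)$ of non-negative integers distinct numbers $m=m(j,k)>\max(j,k)$. Since $2^j+2^k\le2^m$, selecting components gives a surjection $K^{2^m}\to K^{2^j}\times K^{2^k}$. Through $\psi_m$, $\psi_j$ and $\psi_k$ it defines a continuous surjection $f\colon P_m\to P_j\times P_k$. On the sets $P_m$ which have not been used, let $f$ be a constant belonging to $P^2$. We obtain a Peano function for $P$.

Let $m=m(j,k)$ and fix $x\in K^{2^m}$. By (K2) there is $t_0>m$ such that $e_t(x)$ is the zero word for all $t\ge t_0$ of class $m$. Let $x'\ne x$, and let $t$ be the first index at which $x$ and $x'$ differ. Assume that $x'$ is so close to $x$ that $t\ge t_0$. If $t$ has class $m$, then (K1) forces $e_t(x')\ne e_t(x)$. Thus, whatever the class of $t$, the two points differ in a word of index $t$ which is not postponed. By \eqref{eq.ternary},
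\[
|\psi_m(x)-\psi_m(x')|\ge3^{-(2(t-m)+1)R_t}.
\]
The codes of their images in $P_j$ agree up to position $2(t-j)R_t$, and $2(t-j)\ge2(t-m)+2$. Hence
\[
\frac{|f_1(\psi_m(x))-f_1(\psi_m(x'))|}{|\psi_m(x)-\psi_m(x')|}\le3^{-R_t}.
\]
The same bound holds for $f_2$, and $t\to\infty$ as $x'\to x$.
\end{proof}

\subsection{Locally Lipschitz functions}

\begin{lemma}
If $F\colon P\to\R^2$ is locally Lipschitz, then $F(P)$ does not contain $P_0\times P_0$.
\end{lemma}

\begin{proof}
We use the maximum norm on $\R^2$. By compactness $F$ is Lipschitz on $P_m$, with some constant $L_m$. We identify $K\times K$ with $P_0\times P_0$ through $\psi_0$. A \textit{cylinder of depth $t$} is a non-empty subset of $K\times K$ obtained by prescribing the entries of index at most $t$ in both components.

We construct indices $t_0<t_1<\cdots$, with $t_m$ of class $m$, and cylinders $C_0\supset C_1\supset\cdots$. The cylinder $C_m$ will have depth $t_m$, its prescribed entries will satisfy $e_t=1$ only for $t\in\{t_0,\dots,t_m\}$, and it will be disjoint from $F(P_m)$. Start from $t_{-1}=0$ and $C_{-1}=K\times K$. Given $C_{m-1}$, choose $t=t_m$ of class $m$ such that $t>\max(1,m,t_{m-1})$ and $L_m3^{-R_t}<1$.

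\textbf{(1) Many separated cylinders:} In both components prescribe $e_u=0$ for $t_{m-1}<u<t$, $e_t=1$, and an arbitrary word $w_t$. This is compatible with (K2), because the class $m$ has not been used. We get $2^{2b_t}$ cylinders of depth $t$ inside $C_{m-1}$. No word is postponed in the code $c_0$, so these cylinders are at mutual distance at least $3^{-(2t+1)R_t}$.

\textbf{(2) Few pieces of $P_m$:} Partition $P_m$ according to the first $(2t+2)R_t$ digits of the code $c_m$. Each piece has diameter at most $3^{-(2t+2)R_t}$. Let us count the positions in this range which can carry a non-zero digit. The words of index less than $t$ contribute at most $R_{t-1}$ positions, and so does $e_t$. The word $w_t$ contributes $b_t$ positions if $m=0$, and none if $m\ge1$, since it is then postponed. Words of larger index contribute nothing. As $2R_{t-1}<b_t$, the number of pieces is at most $2^{2R_{t-1}+b_t}<2^{2b_t}$.

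\textbf{(3) Conclusion:} By the choice of $t$, the image under $F$ of each piece has diameter less than $3^{-(2t+1)R_t}$, so it meets at most one of the cylinders from step (1). Hence one of these cylinders is disjoint from $F(P_m)$, and we take it as $C_m$.

The sets $C_m$ are non-empty, compact and nested. A point of their intersection lies in $P_0\times P_0$ and in none of the sets $F(P_m)$.
\end{proof}

\begin{remark}
Each $P_j\times P_k$ is covered here by a later set $P_m$, and these sets escape to infinity. Theorem~\ref{theorem.main} shows that no construction of this kind can be closed up inside a compact set.
\end{remark}

\end{document}
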